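\documentclass{amsart}

\usepackage{amsfonts, amssymb, hyperref}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\im}{\operatorname{Im}}

\title{Multipliers, cusps, and Hurwitz classes of NET maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37F10; Secondary: 57M12, 30F60}

\keywords{Thurston map, NET map, Hurwitz class, pullback map}


\begin{document}

\begin{abstract}
Floyd, Kelsey, Koch, Lodge, Parry, Pilgrim and Saenz showed that a
computable set of multipliers answers three questions about the impure
Hurwitz class of a non-Euclidean NET map: whether its pullback maps are
constant, whether all its members are realized by rational maps, and
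whether it contains only finitely many combinatorial classes.  We give
a short proof.  It rests on one formula for the pullback map near a
cusp, and it uses no decomposition theory.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Composing a postcritically finite rational map with a homeomorphism
that fixes its postcritical points produces a new branched covering of
the sphere.  From Douady's rabbit one obtains in this way just three
maps up to combinatorial equivalence.  From $z^2+i$ one obtains
infinitely many \cite{BN}.  The main theorem on Hurwitz classes in
\cite{origami}, Theorem~5 there, detects behavior of this kind from a
finite list of rational numbers.  That theorem is our subject.  We do
not discuss the results of \cite{origami} on quadratic maps and on
half-spaces.

\subsection*{NET maps}
Let $f\colon S^2\to S^2$ be a \emph{Thurston map}, that is, an
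orientation-preserving branched covering of degree at least two whose
postcritical set $P(f)$ is finite.  It is a \emph{NET map} if
$\#P(f)=4$ and all its critical points are simple.  A NET map is
\emph{non-Euclidean} if $P(f)$ contains a critical point.  This is the
same as saying that its orbifold is hyperbolic.

\subsection*{Hurwitz classes}
The \emph{impure Hurwitz class} of $f$ consists of the Thurston maps
$g$ such that $h_0\circ f=g\circ h_1$ for some orientation-preserving
homeomorphisms $h_0,h_1$ of $S^2$ taking $P(f)$ onto $P(g)$.  When
$h_0$ and $h_1$ can be chosen isotopic rel $P(f)$, the maps $f$ and $g$
lie in the same \emph{combinatorial class}.  A Hurwitz class is
\emph{completely unobstructed} if each member is combinatorially
equivalent to a rational map.

\subsection*{Multipliers}
Let $P=P(f)$ have four points.  By a \emph{curve} we mean a simple
closed curve in $S^2-P$ with two points of $P$ on each side, taken up
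to isotopy.  Disjoint curves are isotopic.  Hence the components of
$f^{-1}(\gamma)$ which are curves in this sense all represent one curve
$\mu_f(\gamma)$.  If there are none, we write $\mu_f(\gamma)=\odot$.
The \emph{multiplier} of $\gamma$ is the sum over these components
\[
\delta_f(\gamma)=\sum_{\tilde\gamma}
\frac{1}{\deg(f\colon\tilde\gamma\to\gamma)}.
\]
An \emph{obstruction} is a curve with $\mu_f(\gamma)=\gamma$ and
$\delta_f(\gamma)\ge1$.  We write $\sigma_f$ for the pullback map of
$f$ on the Teichm\"uller space of $(S^2,P)$.

\begin{theorem}[{\cite[Theorem 5]{origami}}]\label{thm:main}
Let $\HHH$ be the impure Hurwitz class of a non-Euclidean NET map $f$.
The set of values of $\delta_f$ can be computed by an algorithm from a
presentation of $f$.  It is the same for all members of $\HHH$; call it
$\delta(\HHH)$.  Then:
\begin{enumerate}
\item $\sigma_f$ is constant if and only if $\delta(\HHH)=\{0\}$;
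\item $\HHH$ is completely unobstructed if and only if
$\delta(\HHH)\subset[0,1)$;
\item $\HHH$ contains infinitely many combinatorial classes if and only
if $1\in\delta(\HHH)$.
\end{enumerate}
\end{theorem}

\subsection*{The method}
Teichm\"uller space is the upper half-plane $\IH$.  Near the cusp at
infinity, a suitably normalized pullback map has the form
\[
\sigma(z)=\delta z+b+o(1),
\]
where $\delta$ is a multiplier.  Conjugating by a translation
$z\mapsto z+n$ changes $b$ by $\pm(\delta-1)n$.  If $\delta=1$, then
$b$ is an invariant, and it separates infinitely many classes.  If
$\delta\ne1$, then $b$ can be brought into a bounded range, and fixed
points stay away from the cusp.  This bounds the number of obstructed
classes and the number of rational classes.

Besides standard facts about the four-times-marked sphere and the
modular function $j$, we quote one result, which \cite{origami} also
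uses.

\begin{theorem}[W. Thurston {\cite[Theorem 1, Proposition 2.3]{DH}}]
\label{thm:thurston}
For a Thurston map $g$ with four postcritical points and hyperbolic
orbifold, the following are equivalent: $g$ is combinatorially
equivalent to a rational map; $\sigma_g$ has a fixed point; $g$ has no
obstruction.
\end{theorem}

\subsection*{Earlier work}
The proof in the arXiv version of \cite{origami} takes the algorithm
from \cite{cfpp} and statement~1 from \cite[Theorem 5.1]{kps}.  It
produces infinitely many classes from \cite[Theorem 9.1]{kps}, the
uniqueness of the obstruction, and the freeness of precomposition by
pure mapping classes.  For finiteness it outlines a cutting and
regluing argument based on the memoir \cite{comb}.  It leaves implicit
the finiteness of the set of rational classes, for which see
\cite[Corollary 3.5]{census}.  We assume none of these results.  Parry
and Pilgrim \cite{PP} apply Theorem~\ref{thm:main} to examples.
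Prochorov \cite{Pro} constructs infinitely many obstructed classes for
certain maps with at most three singular values, including
transcendental ones.

Several of our ingredients are borrowed.  The functional equation and
the horoball inequality in \S\ref{sec:cusp} appear in
\cite[\S\S6--7]{cfpp}.  The expansion at the cusp is the half-plane
form of the local behavior of the correspondence on moduli space, which
is used in \cite[\S9]{kps} and \cite{BDP}.  The infinite family of
twists is that of \cite{BN} and \cite{origami}, and our argument for
statement~2 is essentially that of \cite{origami}.  The multiplier
formula \eqref{eq:formula} is a form of \cite[Theorem 4.1]{cfpp}; we
include its proof.  Our use of symmetric functions of $j$ imitates the
classical construction of the modular equation.  The simplification
lies in deducing statements 1 and 3 directly from the expansion and the
functional equation behind it.

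\subsection*{Summary}

\subsubsection*{Hurwitz classes (\S\ref{sec:hurwitz})}
We reduce the class to finitely many maps and show how to twist them
without losing postcritical points.

\subsubsection*{The pullback map at a cusp (\S\ref{sec:cusp})}
We obtain the expansion from the Schwarz--Pick lemma.

\subsubsection*{Proof of Theorem \ref{thm:main} (\S\ref{sec:proof})}
We give the algorithm and then prove the three statements in order.

\section{Hurwitz classes}\label{sec:hurwitz}

From now on $f$ is a non-Euclidean NET map of degree $D$, and $P=P(f)$.
Juxtaposition denotes composition.

\subsection*{Modular groups}
Let $G=\Mod(S^2,P)$ be the group of orientation-preserving
homeomorphisms which preserve the set $P$, up to isotopy rel $P$.  If a
homeomorphism or branched covering $g$ preserves orientation, maps $P$
into $P$, and has its critical values in $P$, then $\mu_g$, $\delta_g$
and the holomorphic map $\sigma_g\colon\IH\to\IH$ are defined relative
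to $P$.  They depend only on the isotopy class of $g$, and
$\sigma_{gh}=\sigma_h\sigma_g$ \cite{DH}.

The identification of $G$ with the affine group of the square
pillowcase gives the following facts \cite[\S2.2]{FM}.
\begin{itemize}
\item The map $h\mapsto\sigma_h$ takes $G$ onto $\PSL(2,\Z)$.  Its
kernel $V$ has order four, fixes every curve, and acts simply
transitively on $P$.
\item The group $G$ is transitive on curves.  There is a curve $\alpha$
whose stabilizer consists of the $h$ with $\sigma_h(z)=z+n$ for some
$n\in\Z$.  A Dehn twist $T$ about $\alpha$ has $\sigma_T(z)=z+2$.
\end{itemize}

\subsection*{Twists}
Let $B$ be the set of maps $h_0fh_1$, where $h_0,h_1$ represent
elements of $G$, modulo precomposition with homeomorphisms isotopic to
the identity rel $P$.  Since isotopies rel $P$ lift, $G$ acts on $B$ on
both sides.  Every $g\in B$ has $P(g)\subset P$.  Let $B^*$ be the set
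of $g\in B$ with $P(g)=P$.  By the definitions, \emph{the combinatorial
classes in $\HHH$ are the orbits of $G$ acting on $B^*$ by
conjugation}.  Each $g\in B^*$ has a critical point in $P$, as $f$
does, so Theorem~\ref{thm:thurston} applies to it.

In low degrees $B^*$ can be smaller than $B$; see \cite{fpp2}.  The
next lemma deals with this.

\begin{lemma}\label{lem:four}
For every $g\in B$ there is $v\in V$ such that $gv\in B^*$.
\end{lemma}

\begin{proof}
Each point of $P$ is a critical value of $g$ or lies in $g(P)$, because
this is true for $f$.  The maps $gv$ have the same critical values as
$g$.  By the Riemann--Hurwitz formula there are at least two of them,
say $p_1$ and $p_2$.  If there are four, we are done.  Otherwise let
$p_3\in P$ be a regular value and let $p_4$ be the remaining point.

Write $p_3=g(x)$ with $x\in P$.  Two elements $v\in V$ satisfy
$v^{-1}(x)\in\{p_1,p_2\}$, and for both we have $p_3\in P(gv)$.  If
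$p_4$ is a critical value, either one will do.  If not, write
$p_4=g(y)$ with $y\in P$.  At least one of the two elements has
$v(p_4)\ne y$.  For it, $v^{-1}(y)\in\{p_1,p_2,p_3\}\subset P(gv)$, and
so $p_4\in P(gv)$.
\end{proof}

\subsection*{Finitely many representatives}
Up to isomorphism, $S^2-P$ has finitely many coverings of degree $D$.
In each there are finitely many ways to mark four of the points over
$P$.  If $g,g'\in B$ give isomorphic marked coverings, then $g'\in gG$.
Hence there are only finitely many right orbits:
\[
B=f_1G\sqcup\dots\sqcup f_NG.
\]
Since $G$ is transitive on curves, we may choose each $f_k$ in its
orbit so that $\mu_{f_k}(\alpha)$ is $\alpha$ or $\odot$.  Put
$\sigma_k=\sigma_{f_k}$ and $\delta_k=\delta_{f_k}(\alpha)$.

We have $\delta_{h_0fh_1}(\gamma)=\delta_f(h_0^{-1}(\gamma))$.  So all
elements of $B$ have the same set of multipliers, which proves that
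$\delta(\HHH)$ is well defined.  Moreover
$\delta_f(h^{-1}(\alpha))=\delta_k$ when $hf\in f_kG$.  Therefore
\[
\delta(\HHH)=\{\delta_1,\dots,\delta_N\}.
\]

\section{The pullback map at a cusp}\label{sec:cusp}

Put $d=D!$ and $c_k=d\delta_k$.  Each $c_k$ is an integer.

\begin{lemma}\label{lem:cusp}
For each $k$ we have $T^df_k=f_kT^{c_k}$ in $B$, and
\[
\sigma_k(z)=\delta_kz+u_k(e^{\pi iz/d}),
\]
where $u_k$ is holomorphic on the unit disk and either is a real
constant or takes its values in $\IH$.
\end{lemma}

\begin{proof}
Let $T$ be supported in an annulus around $\alpha$.  On a preimage
annulus which maps with degree $m$, the map $T^d$ lifts to the $(d/m)$th
power of a Dehn twist.  Extend these lifts by the identity.  A twist is
trivial in $G$ if its annulus has at most one point of $P$ on one side,
and the core of every other preimage annulus is isotopic to $\alpha$.
So $T^d$ lifts to $T^{c_k}$.  This is the first assertion, and it gives
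\[
\sigma_k(z+2d)=\sigma_k(z)+2c_k.
\]
Thus $\sigma_k(z)-\delta_kz$ is a holomorphic function $u_k$ of
$e^{\pi iz/d}$ on the punctured disk.

For $s\ge0$, the hyperbolic distance from $z$ to $z+s$ is a strictly
increasing function of $s/\im z$.  The Schwarz--Pick lemma therefore
gives $2c_k/\im\sigma_k(z)\le 2d/\im z$, which says that $\im u_k\ge0$.
A function which omits a half-plane has neither a pole nor an essential
singularity, so $u_k$ extends to the origin.  The open mapping theorem
gives the last assertion.
\end{proof}

Put $b_k=u_k(0)$.  Then, uniformly as $\im z\to\infty$,
\begin{equation}\label{eq:cusp}
\sigma_k(z)=\delta_kz+b_k+o(1).
\end{equation}
If $\delta_k=0$, then $u_k$ cannot be a real constant, so $b_k\in\IH$.

We will combine \eqref{eq:cusp} with the modular function
$j\colon\IH\to\C$ \cite[Chap.~VII]{Serre}.  It is holomorphic and
invariant under $\PSL(2,\Z)$, and $j(z)\sim e^{-2\pi iz}$ as
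$\im z\to\infty$.  Put $J_k=j\circ\sigma_k$.  Then $|J_k(z)|$ is
asymptotic to a positive constant times $e^{2\pi\delta_k\im z}$ if
$\delta_k>0$, and $J_k(z)\to j(b_k)$ if $\delta_k=0$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection*{Computing the multipliers}
A presentation of $f$ \cite[\S3]{origami} supplies a sublattice
$\Lambda_1=\langle\lambda_1,\lambda_2\rangle$ of index $D$ in
$\Lambda_2=\Z^2$ and four points of $\Z^2$.  Their meaning is as
follows.  Let $\Gamma_m$ be the group of maps $x\mapsto2\lambda\pm x$
with $\lambda\in\Lambda_m$.  Then $S^2=\R^2/\Gamma_1$, and the four
points project to $P$.  The map $f$ is the projection
$\R^2/\Gamma_1\to\R^2/\Gamma_2$ followed by a homeomorphism which takes
the four corners of the pillowcase $\R^2/\Gamma_2$ to $P$.  So it
suffices to lift the curves of the pillowcase.  These are the images of
the lines $\ell=1/2$, where $\ell(x_1,x_2)=rx_1+sx_2$ with $r,s$
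coprime integers.

Let $e$ be the positive integer with $\ell(\Lambda_1)=e\Z$.  The group
$\Gamma_1$ acts on the values of $\ell$ by the maps $t\mapsto2en\pm t$,
$n\in\Z$.  So $a(x)=\operatorname{dist}(\ell(x),2e\Z)$ defines a
function $S^2\to[0,e]$, and each level set over $(0,e)$ is one simple
closed curve.  The preimage of our curve consists of the levels
$\frac12,\frac32,\dots,e-\frac12$.  Each of them maps with degree
$[\Lambda_2\cap\ker\ell:\Lambda_1\cap\ker\ell]=D/e$.  Let
$a_1\le a_2\le a_3\le a_4$ be the values of $a$ on $P$; they are
integers.  A level has two points of $P$ on each side exactly when it
lies between $a_2$ and $a_3$.  So the multiplier is
\begin{equation}\label{eq:formula}
(a_3-a_2)\,e/D.
\end{equation}

Since $D\Z^2\subset\Lambda_1$, we have
$e=\gcd(\ell(\lambda_1),\ell(\lambda_2),D)$.  Hence $e$ and
$a_1,\dots,a_4$ depend only on $(r,s)$ modulo $2D$.  The residues of
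coprime pairs are exactly those with $\gcd(r,s,2D)=1$.  The algorithm
evaluates \eqref{eq:formula} at these finitely many residues.

\subsection*{Statement 1}
If $\sigma_f$ is constant, then so is every $\sigma_k$, and
\eqref{eq:cusp} shows that every $\delta_k$ is $0$.

Conversely, suppose that every $\delta_k$ is $0$.  Each $h\in G$
permutes the orbits $f_kG$ by left multiplication.  If $hf_k=f_lh'$,
then $\sigma_k\sigma_h=\sigma_{h'}\sigma_l$, and so
$J_k\circ\sigma_h=J_l$.  Hence the coefficients of the polynomial
$\prod_k(X-J_k(z))$ are holomorphic functions of $z$ which are
invariant under $\PSL(2,\Z)$.  They have finite limits as
$\im z\to\infty$, so they are constant by Liouville's theorem on
$\IH/\PSL(2,\Z)\cong\C$.  Thus each $J_k$ takes finitely many values.
The fibers of $j$ are discrete, so each $\sigma_k$ is constant.  Since
$f$ lies in some $f_kG$, the map $\sigma_f$ is constant.

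\subsection*{Statement 2}
If $\delta(\HHH)\subset[0,1)$, then no member of $\HHH$ has an
obstruction.  If some $\delta_k\ge1$, then Lemma~\ref{lem:four} gives
$v\in V$ with $f_kv\in B^*$, and $\alpha$ is an obstruction for $f_kv$.
Now apply Theorem~\ref{thm:thurston}.

\subsection*{Statement 3: infinitely many classes}
Suppose that $\delta_k=1$.  Choose $v\in V$ with $f_kv\in B^*$, and put
$g_n=f_kvT^n$ for integers $n>|b_k|$.  Since $T$ fixes $P$ pointwise,
$g_n\in B^*$.  By Lemma~\ref{lem:cusp},
\[
\sigma_{g_n}(z)=z+2n+u_k(e^{\pi iz/d}).
\]
Every orbit of this map tends to $\infty$ in the Riemann sphere.
Indeed, if $u_k$ is a real constant, the map is a nontrivial
translation.  Otherwise $\im z$ increases along the orbit.  Then
$e^{\pi iz/d}$ stays in a compact subset of the unit disk, on which
$\im u_k$ has a positive lower bound, and so $\im z\to\infty$.

Suppose that $g_m=h^{-1}g_nh$ with $h\in G$.  The M\"obius map
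$\sigma_h$ carries orbits of $\sigma_{g_n}$ to orbits of
$\sigma_{g_m}$.  So it fixes $\infty$, and hence it is a translation.
Conjugation by a translation preserves
\[
\lim_{\im z\to\infty}\bigl(\sigma_{g_n}(z)-z\bigr)=b_k+2n.
\]
Therefore $m=n$, and the maps $g_n$ lie in distinct combinatorial
classes.

\subsection*{Statement 3: finitely many classes}
Suppose that no $\delta_k$ equals $1$, and let $g\in B^*$.  By
Theorem~\ref{thm:thurston}, either $g$ has an obstruction or $\sigma_g$
has a fixed point.  In each case we conjugate $g$ into a finite set
which does not depend on $g$.

If $g$ has an obstruction, conjugate $g$ so that the obstruction is
$\alpha$, and write $g=f_kh$.  Then $\delta_k=\delta_g(\alpha)>1$, so
$c_k>d$.  Both $g$ and $f_k$ pull $\alpha$ back to $\alpha$.  Hence $h$
fixes $\alpha$, and $\sigma_h(z)=z+n$ with $n\in\Z$.  By
Lemma~\ref{lem:cusp}, for every integer $m$,
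\[
T^{-md}\,g\,T^{md}=f_k\,\bigl(T^{-mc_k}hT^{md}\bigr).
\]
This conjugation replaces $n$ by $n-2m(c_k-d)$.  So we may assume that
$0\le n<2(c_k-d)$.  Since $\#V=4$, this leaves $8(c_k-d)$ choices of
$h$ for each $k$.

If $\sigma_g$ has a fixed point $\tau$, conjugate $g$ so that $\tau$
lies in the standard closed fundamental domain $F$ of $\PSL(2,\Z)$, and
write $g=f_kh$.  Then $\sigma_h(\sigma_k(\tau))=\tau$, so
$J_k(\tau)=j(\tau)$.  Since $\delta_k\ne1$, the ratio $|J_k(z)/j(z)|$
tends to $0$ or to $\infty$ as $\im z\to\infty$.  Thus $J_k-j$ is not
identically zero, and its zeros in $F$ lie in a compact set.  So there
are finitely many choices of the pair $(k,\tau)$.  For each pair,
finitely many $h\in G$ satisfy $\sigma_h(\sigma_k(\tau))=\tau$, because
points of $\IH$ have finite stabilizers in $G$.

This proves Theorem~\ref{thm:main}. \qed

\subsection*{Other maps with four postcritical points}
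Outside the algorithm, the hypotheses on $f$ were used only through
$\#P=4$ and Theorem~\ref{thm:thurston}.  A Thurston map with four
postcritical points has hyperbolic orbifold exactly when it has a
multiple critical point or a critical point in its postcritical set.
This condition passes from $f$ to every element of $B^*$.  So the proof
gives statements 1--3 for every Thurston map with four postcritical
points and hyperbolic orbifold.

\end{document}
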